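\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Lagrange's theorem for multidimensional\\ $p$-adic continued fractions given by $c$-maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\al}{\overline{\alpha}}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\maketitle

\begin{abstract}
We give an algorithm in the class introduced by Saito, Tamura and Yasutomi for which the $p$-adic Lagrange theorem holds in number fields of every degree. We also prove their conjecture on the choice of pivots in cubic fields, except for an explicit set of generators.
\end{abstract}

\section{Introduction}
We fix a prime $p$, and write $\ord$ and $|\cdot|$ for the $p$-adic order and absolute value.
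Continued fraction algorithms on $\Q_p$ were defined by Schneider \cite{S}, Ruban \cite{R} and Browkin \cite{Br}. Lagrange's theorem is false for the first two, as de Weger \cite{W} and Ooto \cite{O} have shown; for the third, see \cite{BMU}. Saito, Tamura and Yasutomi \cite{STY1} found algorithms which are periodic on all quadratic elements, and Bekki \cite{BH} obtained periodicity in the imaginary quadratic case by a geometric method.

Less has been published in higher dimensions. Tamura \cite{T} evaluated certain multidimensional $p$-adic continued fractions, and Murru and Terracini \cite{MT} studied a $p$-adic Jacobi--Perron algorithm. Over the reals, Karpenkov \cite{K1,K2} proved periodicity in degree three for an algorithm which uses the conjugates of its input.

Our starting point is \cite{STY}. That paper defines a class of algorithms, given by \emph{$c$-maps}, on $K^s$, where $K=\Q(z)\subset\Q_p$ has degree $s+1$. Its aim is an algorithm in this class with the following property.

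\medskip
{\bf (L)} If $1,\alpha_1,\ldots,\alpha_s$ is a $\Q$-basis of $K$, then the expansion of $(\alpha_1,\ldots,\alpha_s)$ is eventually periodic.
\medskip

\noindent
Property (L) is proved there for $s=1$, and two conjectures are stated. Conjecture~1 asserts (L) for a particular $c$-map $\Phi_3$, which applies a row reduction after each division. Conjecture~2 asserts that for $s=2$ no row reduction is needed, provided that the coordinate by which one divides, the \emph{pivot}, is chosen suitably.

In Section 3 we define a $c$-map $\Phi_4$, which differs from $\Phi_3$ only in the precision to which constant terms are rounded. In Section 4 we show that \emph{$\Phi_4$ has property} (L) \emph{for every $p$ and every $K$}, with an explicit bound for the preperiod and the period. We also show that this bound is false for $\Phi_3$ in quartic fields.
In Section 5 we prove Conjecture~2 for all generators $z$ outside an explicit set. The result applies to infinitely many $z$ in every cubic subfield of every $\Q_p$, and to all the cubic $z$ tested in \cite{STY} for odd $p$.

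These results fall short of the two conjectures as stated. We do not decide Conjecture~1 for $\Phi_3$ itself, nor Conjecture~2 for the exceptional $z$. As in \cite{STY}, the algorithms use coordinates with respect to $z$.

Both proofs follow the differences between the remainders and their conjugates. The conjugates were used in a related way in \cite[Lemma 2.2]{STY}, and lattices attached to $p$-adic expansions occur in \cite{W0}. Statements of \cite{STY} are numbered as in its arXiv version.

\section{Notation and some lemmas}
We put $\Z_{(p)}:=\Z_p\cap\Q$. Let $K\subset\Q_p$ have degree $s+1\ge2$. We fix a generator $z\in p\Z_p$ of $K$ which satisfies Condition {\bf H} of \cite{STY}: its minimal polynomial is
\[
f(x)=x^{s+1}+a_1x^s+\cdots+a_sx+a_{s+1}\in\Z_{(p)}[x],\qquad \ord a_s=0,\quad \ord a_{s+1}>0 .
\]
Every $K$ has such a generator \cite[Proposition 2.3]{STY}, and $\ord z=\ord a_{s+1}$. We call $\al=(\alpha_1,\ldots,\alpha_s)\in K^s$ \emph{independent} if $1,\alpha_1,\ldots,\alpha_s$ is a $\Q$-basis of $K$.

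Each $\alpha\in K$ equals $a(z)$ for a unique $a\in\Q[x]$ of degree at most $s$. We call $a(0)$ the \emph{constant term} of $\alpha$. The set
\[
C_m:=\Z[1/p]\cap[0,p^m)
\]
is a system of representatives of $\Q_p/p^m\Z_p$. Hence $\alpha+\Q$ contains exactly one element of $p^m\Z_p$ whose constant term lies in $C_m$. We denote it by $R_m(\alpha)$.

Write $f(x)=(x-z)g(x)$. Then $g\in\Z_p[x]$ is monic and $g(0)$ is a unit. We put
\[
E:=\Q_p[x]/(g),\qquad \OO:=\Z_p[x]/(g),
\]
and denote by $\rho$ the class of $x$. The map $\alpha=a(z)\mapsto\alpha_E:=a(\rho)$ is a ring homomorphism $K\to E$. Regarding $\alpha\in\Q_p$ as a scalar in $E$, we define
\[
\nu(\alpha):=\alpha_E-\alpha .
\]
The map $\nu$ is $\Q$-linear and vanishes on $\Q$.

\begin{lem}\label{basis}
For $w\in p\Z_p$ we have $\rho-w\in\OO^\times$. The elements $\nu(z),\ldots,\nu(z^s)$ form a $\Z_p$-basis of $\OO$.
\end{lem}
\begin{proof}
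The element $\rho-w$ divides the unit $g(w)$. Moreover
$\nu(z^j)=(\rho-z)(\rho^{j-1}+z\rho^{j-2}+\cdots+z^{j-1})$, and the second factors form a basis of $\OO$.
\end{proof}

For independent $\al$, it follows that
\[
N(\al):=\Z_p\nu(\alpha_1)+\cdots+\Z_p\nu(\alpha_s)
\]
is a lattice in $E$. We define the \emph{spread} of a lattice $N$ as the least $\delta\ge0$ such that $p^\delta\OO\subset p^eN\subset\OO$ for some $e\in\Z$.

\begin{lem}\label{quot}
For $\alpha,\beta\in K$ with $\alpha\ne0$,
\[
\nu(1/\alpha)=-\frac{\nu(\alpha)}{\alpha\,\alpha_E},\qquad
\nu(\beta/\alpha)=\frac{\nu(\beta)-(\beta/\alpha)\nu(\alpha)}{\alpha_E}.
\]
\end{lem}
\begin{proof}
The last numerator equals $\beta_E-(\beta/\alpha)\alpha_E$. This gives the second formula, and the first is the case $\beta=1$.
\end{proof}

\begin{lem}\label{finite}
Let $N$ have spread $\delta$. Among the lattices $p^evN$ with $e\in\Z$ and $v\in\OO^\times$, at most $(\delta+1)p^{s\delta}$ have a basis containing an element of $\OO^\times$.
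\end{lem}
\begin{proof}
We may assume $p^\delta\OO\subset N\subset\OO$. If $v\in\OO^\times$ and $v\equiv1\bmod p^\delta\OO$, then $v^{\pm1}N\subset N+p^\delta\OO=N$. Hence there are at most $p^{s\delta}$ lattices $vN$. If a unit belongs to $p^evN$, then $e\le0$. If it does not belong to $p^{e+1}vN\supset p^{e+1+\delta}\OO$, then $e\ge-\delta$.
\end{proof}

\section{Specific algorithms}
We recall what is needed about $c$-maps from \cite[\S\S3--4]{STY}. Fix $\epsilon\in\{-1,1\}$. For $\al\in K^s$ and an index $j$ with $\alpha_j\ne0$, define $B_j(\al)=(\beta_1,\ldots,\beta_s)\in\Z_p^s$ by
\[
\beta_j:=\frac{\epsilon p^{\ord\alpha_j}}{\alpha_j},\qquad
\beta_i:=\frac{\epsilon p^{\kappa_i}\alpha_i}{\alpha_j},\quad
\kappa_i:=\max\{\ord\alpha_j-\ord\alpha_i,0\}\quad(i\ne j).
\]
Subtracting from each $\beta_i$ its residue in $\{0,\ldots,p-1\}$ gives $G_j(\al)\in(p\Z_p)^s$. One obtains a $c$-map by assigning to each $\al$ an index $j$, a matrix $A\in GL(s,\Z_{(p)})$ and a vector $\gamma\in(p\Z_{(p)})^s$. The next remainder is then $AG_j(\al)+\gamma$. Thus any vector in $(p\Z_p)^s$ which is congruent to $AB_j(\al)$ modulo $\Q^s$ may be prescribed as the next remainder.

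We write $\al^{(n)}$ for the $n$-th remainder, with $\al^{(0)}=\al$. The expansion is \emph{periodic} if two remainders coincide. If $\al$ is independent, then so are all its remainders, and its convergents tend to $\al$ in $\Q_p^s$ \cite[Lemma 3.2 and Theorem 3.7]{STY}. We describe the algorithms on independent vectors only; on other vectors one may take $j=s$, $A=id$ and $\gamma=0$.

\subsection{$c$-map $\Phi_3$}
The \emph{matrix} of $\al$ is the $s\times s$ matrix whose $i$-th row lists the coefficients of $z^s,\ldots,z$ in $\alpha_i$. An invertible rational matrix is \emph{$p$-reduced} if it is upper triangular, its diagonal entries are powers $p^l$ with $l\in\Z$, and the entries above $p^l$ lie in $C_l$. Each orbit of $GL(s,\Z_{(p)})$, acting on $GL(s,\Q)$ from the left, contains exactly one $p$-reduced matrix \cite[\S4.4]{STY}.

Let $A$ be such that the matrix of $(\xi_1,\ldots,\xi_s):=AB_s(\al)$ is $p$-reduced. The algorithm $\Phi_3$ of \cite{STY}, in which $\epsilon=1$, takes as the next remainder
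\[
(R_1(\xi_1),\ldots,R_1(\xi_{s-1}),R_1(\xi_s)).
\]

\subsection{$c$-map $\Phi_4$}
We keep $j=s$ and the same $A$, but we round to the precision of the next pivot.

\medskip
{\bf Definition of $\Phi_4$.} The next remainder is
\[
(R_m(\xi_1),\ldots,R_m(\xi_{s-1}),R_1(\xi_s)),\qquad m:=\ord R_1(\xi_s).
\]
For $s=1$, and at any step with $m=1$, this agrees with $\Phi_3$.

\subsection{Pivot rules}
Let $s=2$. For $j=1,2$, let $T_j(\al)$ be the result of applying $R_1$ to both coordinates of $B_j(\al)$. In the notation of \cite{STY}, this is $H_j^{[\al,\epsilon,z]}(\al)$. A \emph{pivot rule} is a map $\phi:K^2\to\{1,2\}$. It defines a $c$-map with $A=id$, whose next remainder is $T_{\phi(\al)}(\al)$. Conjecture~2 of \cite{STY} says that, for every cubic $z$ and every $\epsilon$, some pivot rule has property (L).

\section{Multidimensional Cases}

\begin{thm}\label{main}
Let $K=\Q(z)\subset\Q_p$ have any degree $s+1\ge2$, where $z$ satisfies Condition {\bf H}. Every independent $\al\in K^s$ has a periodic $\Phi_4$ continued fraction expansion. More precisely, if $\delta$ is the spread of $N(\al^{(1)})$, then the remainders $\al^{(n)}$ with $n\ge2$ take at most $(\delta+1)p^{s\delta}$ values.
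\end{thm}
\begin{proof}
Put $N_n:=N(\al^{(n)})$, and let $n\ge1$. By Lemma \ref{basis}, the lattice $N_n$ determines the matrix of $\al^{(n)}$ up to $GL(s,\Z_{(p)})$. This matrix is $p$-reduced, so it is determined exactly. The constant term of the last coordinate is then fixed by $R_1$, and those of the others by $R_m$. Thus $N_n$ determines $\al^{(n)}$.

Write $\al^{(n)}=(\alpha_1,\ldots,\alpha_s)$. We have $\alpha_s=p^lz+c$, where $c\in C_1$ is obtained by truncating the $p$-adic expansion of $-p^lz$. Hence $\ord c>l$, and
\[
\alpha_s=p^l(z-w),\qquad w\in p\Z_{(p)} .
\]
By the definition of $\Phi_4$ we have $\alpha_i/\alpha_s\in\Z_p$, and so $\kappa_i=0$, for all $i<s$. Since $N_{n+1}=N(B_s(\al^{(n)}))$, Lemma \ref{quot} shows that $N_{n+1}$ has the basis
\[
\frac{\nu(\alpha_s)}{(\alpha_s)_E},\qquad
\frac{\nu(\alpha_i)-(\alpha_i/\alpha_s)\nu(\alpha_s)}{(\alpha_s)_E}\quad(i<s).
\]
The numerators form a basis of $N_n$. Therefore
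\[
N_{n+1}=p^{-l}(\rho-w)^{-1}N_n .
\]
By Lemma \ref{basis}, $\rho-w$ is a unit of $\OO$. The first element of the above basis is $(\rho-z)/(\rho-w)$, which is also a unit. Hence every $N_n$ with $n\ge2$ is one of the lattices counted in Lemma \ref{finite} for $N=N_1$.
\end{proof}

For $\Phi_3$ the exponents $\kappa_i$ can be positive, and the spread can grow. The next proposition shows that no bound in terms of $p$, $s$ and $\delta$ exists for that algorithm.

\begin{prop}\label{phi3}
Let $h(x):=(x+p)(x^2+1)+p^4$ and $n\ge11$. Let $f\in\Z[x]$ be a monic irreducible quartic polynomial with $f\equiv(x-1)h\bmod p^n$, and let $z$ be its root in $p\Z_p$. Put
\[
\al_r:=\bigl(p^{-r}h(z),\ z^2,\ (z+p)/p\bigr).
\]
For $5\le r\le n-6$, two steps of $\Phi_3$ send $\al_r$ to $\al_{r+1}$. In particular $\al_5$ has at least $n-9$ distinct remainders, although the lattice of its first remainder has spread at most $6$.
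\end{prop}
Such $f$ exist for every $n$, since we may require $f$ to be Eisenstein at another prime.
\begin{proof}
The element $z$ satisfies Condition {\bf H}. We have $\ord z=1$, $\ord h(z)\ge n$ and $\ord(z+p)=4$. Also $\ord f(0)=1$ and $\ord f(-p)=4$, so that $p/z$ and $p^4/(z+p)$ lie in $\Z_{(p)}[z]$. We compute in $K/\Q$, write $h$ for $h(z)$, and denote by $Z$ the image of $\Z_{(p)}[z]$. Dividing $f$ by $x+p$ and by $x$, and using $(z-1)h\in p^n\Z_{(p)}[z]$, we find $u_1,u_2\in\Z_{(p)}^\times$ with
\begin{align*}
\frac{p^4}{z+p}&\in u_1\bigl(h-(p+1)z^2\bigr)+p^nZ, &
\frac{h}{z+p}&\in\frac{h}{1+p}+p^{n-4}Z,\\
\frac pz&\in u_2(h-z^2-pz)+p^nZ, &
\frac hz&\in h+p^{n-1}Z .
\end{align*}
The pivot of $\al_r$ has order $3$, and $\kappa_1=0$, $\kappa_2=1$. Hence the coordinates of $B_3(\al_r)$ are, modulo $\Q$,
\[
\frac{p^{1-r}h}{z+p},\qquad p^2z+\frac{p^4}{z+p},\qquad \frac{p^4}{z+p}.
\]
Up to errors in $p^3Z$, they generate the $\Z_{(p)}$-module with basis $p^{1-r}h$, $z^2$, $p^2z$. This module contains $p^2Z$, so by Nakayama's lemma they generate it exactly. The vector $(p^{1-r}h,z^2,p^2z)$ lies in $(p\Z_p)^3$, has a $p$-reduced matrix, and has constant terms in $C_1$. It is therefore the next remainder. For $r=5$ its module lies between $p^2Z$ and $p^{-4}Z$.

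The new pivot again has order $3$, and $\kappa_1=0$, $\kappa_2=1$. The next division gives $p^{-r-1}h/z$, $z/p$, $p/z$. In the same way these generate the module with basis $p^{-r-1}h$, $z^2$, $z/p$, and the resulting remainder is $\al_{r+1}$.
\end{proof}

\section{Cubic Cases}
In this section $f=x^3+a_1x^2+a_2x+a_3$, and $\Delta$ is its discriminant. We define an integer $M\ge1$ and a unit $U\in\Z_p^\times$ by
\[
p^MU=-\epsilon\,\frac{z^2(2z+a_1)}{a_3}.
\]

\begin{thm}\label{cubic}
Suppose that at least one of the following holds:
\begin{enumerate}
\item[(i)] $\ord\Delta<2\ord z$;
\item[(ii)] $p$ is odd and $U^{p-1}\not\equiv1\bmod p^2$.
\end{enumerate}
Then there is a pivot rule for which every independent $\al\in K^2$ has a periodic expansion.
\end{thm}

If we subtract from $z$ a long initial part of its $p$-adic expansion, then $\Delta$ is unchanged, Condition {\bf H} persists, and $\ord z$ becomes large. Hence every cubic $K\subset\Q_p$ has infinitely many generators satisfying (i). For odd $p$, condition (i) also holds for the polynomials $x^3+ax+bp$, $p\nmid a$, of \cite[Tables 2--5]{STY}. Thus every input with odd $p$ which exceeded the height bound in those tables has a periodic expansion for a better choice of pivots.

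\subsection{The steps in terms of $\nu$}
Let $z',z''$ be the roots of $g$, which are units, and put $\tau:=z'+z''=-a_1-z$. For $\nu\in E$, let $\nu',\nu''$ be its values at $z',z''$, and put $\|\nu\|:=\max\{|\nu'|,|\nu''|\}$. Define the $\Q_p$-linear form $L$ on $E$ by $L(\nu(z))=z$ and $L(\nu(z^2))=z^2$. Then $\alpha-L(\nu(\alpha))$ is the constant term of $\alpha$. The form $L$ vanishes at
\[
\omega:=\nu(z^2)-z\nu(z)=\rho(\rho-z)=(\tau-z)(\rho-z)-g(z).
\]
Here $\omega',\omega''$ are units. It follows that $\ell:=L(1)$ satisfies
\begin{equation}\label{ell}
\ell=\frac{z(\tau-z)}{g(z)},\qquad \ord\ell=M,\qquad \frac{-\epsilon\ell}{1+\ell}=p^MU .
\end{equation}
By comparing values at $1$ and $\omega$ we get
\begin{equation}\label{L}
L(\nu)=\ell\nu'+\Gamma(\nu'-\nu''),\qquad
\Gamma:=\frac{-\ell\omega'}{\omega'-\omega''},\qquad
|\Gamma|=\frac{|z|}{|z'-z''|}.
\end{equation}
Since $|\Delta|=|z'-z''|^2$, condition (i) says that $|\Gamma|<1$.

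Let $X(\nu)$ be the unique element of $(L(\nu)+C_1)\cap p\Z_p$. The function $X-L$ is locally constant, and $R_1(\alpha)=X(\nu(\alpha))$. An independent pair with $\alpha_i=R_1(\alpha_i)$ will be called a \emph{state}, and identified with $(\nu(\alpha_1),\nu(\alpha_2))\in E^2$. Every independent pair becomes a state after one step. The two entries of a state are invertible in $E$, since a cubic element has distinct conjugates.

For $(\nu_1,\nu_2)\in E^2$ with $x_i:=X(\nu_i)\ne0$, put
\[
m:=\ord x_1,\qquad u:=x_1/p^m,\qquad q:=x_2/x_1,\qquad \kappa:=\max\{-\ord q,0\}.
\]
On states we have
\[
T_1(\nu_1,\nu_2)=\left(\epsilon p^m\Bigl(\frac1{x_1+\nu_1}-\frac1{x_1}\Bigr),\
\epsilon p^\kappa\Bigl(\frac{x_2+\nu_2}{x_1+\nu_1}-q\Bigr)\right).
\]
This formula extends $T_1$ continuously to all pairs with $x_1x_2\ne0$ and $x_1+\nu_1\in E^\times$. By Lemma \ref{quot}, the effect of $T_1$ on $\eta:=1/\nu_1$ and $\theta:=\nu_2/\nu_1$ is
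\begin{equation}\label{step}
\eta\longmapsto-\epsilon u(1+x_1\eta),\qquad
\theta\longmapsto-up^\kappa(\theta-q).
\end{equation}
The same holds for $T_2$ with the indices exchanged.

A pair of invertible elements is \emph{reduced} if $\|\theta\|\le1$, possibly after exchanging the indices. Its \emph{size} is then $|\Gamma(\theta'-\theta'')|$. If both labellings apply, they give the same size. When $\|\theta\|\le1$, formula (\ref{step}) shows that $T_1$ preserves this inequality and multiplies the size by $p^{-\kappa}$. We say that a state \emph{leads to} each of its images under words in $T_1,T_2$.

\begin{lem}\label{reduce}
Every state leads to a reduced state.
\end{lem}
\begin{proof}
Label the coordinates so that $|q|\ge1$. If the state is not reduced, we may assume $|\theta'|<1<|\theta''|$. After $T_1$ we have $|\theta'|=1$. Then $\|\theta\|\le1$ or $\|1/\theta\|\le1$.
\end{proof}

The next lemma refines \cite[Lemma 2.2]{STY} for the present algorithm.

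\begin{lem}\label{run}
Apply $T_1$ repeatedly to a state, and let $u_n$ be the value of $u$ at time $n$. For large $n$, the element $\alpha_1^{(n)}$ has constant term $0$ and order $M$. Moreover, as $n\to\infty$,
\[
\nu_1^{(n)}=p^Mu_n/\ell+o(1),\qquad u_nu_{n+1}\to U .
\]
\end{lem}
\begin{proof}
By (\ref{step}), $\|\eta_{n+1}\|\le\max\{1,\|\eta_n\|/p\}$. So eventually $\|\eta_n\|\le1$, and from the following step on $\eta_n'$ and $\eta_n''$ are units. Each step divides $|\eta_n'-\eta_n''|$ by at least $p$. Hence $\nu_1'$ and $\nu_1''$ are eventually units, and their difference tends to $0$. By (\ref{L}), $L(\nu_1)=\ell\nu_1'+o(1)$. This has order $M\ge1$, so the constant term vanishes and $p^Mu_n=L(\nu_1^{(n)})$. The first asymptotic formula follows. Substituting it in (\ref{step}) gives $\ell/(p^Mu_{n+1})=-\epsilon u_n(1+\ell)+o(1)$, and (\ref{ell}) gives the second.
\end{proof}

\subsection{States of size less than one}
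The cycles below extend the periodic example of \cite[Theorem 6.1]{STY}.

\begin{prop}\label{six}
A reduced state of size less than $1$ leads to a state which is fixed by a word of length six in $T_1,T_2$.
\end{prop}
\begin{proof}
We may assume $\|\theta\|\le1$. Apply $T_1$ repeatedly. By Lemma \ref{run} and (\ref{L}), for large $n$ we have $\|\nu_2\|\le1$ and $|L(\nu_2)|<1$. Hence both constant terms vanish. Since $\nu(z^2)-\tau\nu(z)=-g(z)$ is a unit scalar, Lemma \ref{run} gives
\[
\alpha_1^{(n)}=\lambda_n z(z-t_n),\qquad \alpha_2^{(n)}=z(b_n+b^*_nz),
\]
with rational coefficients, where $\lambda_n$ is a unit, $t_n\to\tau$, and $b_n,b_n^*$ are bounded.

Put $e:=\ord(z-\tau)$, so that $M=\ord z+e$. Let $t=t_n$, and write $\ord(t-\tau)=e+r$. Then $r\to\infty$ with $n$, and we assume $r>0$. Define
\[
Q(x):=x^2+a_1x+a_2,\qquad t^*:=-a_1-t,\qquad \tilde t:=-a_1+a_3/Q(t).
\]
We have $t^*-z=\tau-t$. Hence $g(t)$, $g(t^*)$ and $Q(t)=Q(t^*)$ are units, and
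\[
\ord f(t)=e,\qquad \ord f(t^*)=e+r .
\]
From $z=-a_3/Q(z)$ and $Q(z)-Q(t)=(z-t)(z-t^*)$ we obtain $\ord(\tilde t-\tau)>e+r$. Therefore $\ord(t-\tilde t)=e+r$ and $\ord(t^*-\tilde t)=e$, and the elements
\[
P:=z(z-t),\qquad P^*:=z(z-t^*),\qquad V:=z(z-\tilde t)
\]
have orders $M$, $M+r$, $M$. Division of $f$ by $x-t$ gives $1/(z-t)\equiv-P^*/f(t)\bmod\Q$. By partial fractions (and continuity if $t=0$) we get, modulo $\Q$,
\begin{equation}\label{ident}
\frac1P\equiv\frac{Q(t)}{a_3f(t)}V,\qquad \frac VP\equiv\frac{\tilde t-t}{f(t)}P^* .
\end{equation}
The same formulas hold with $(t,P)$ and $(t^*,P^*)$ exchanged. The rational factors in (\ref{ident}) have orders $-M$ and $r$. After the exchange they have orders $-M-r$ and $-r$.

Consider two types of states. In both, one coordinate is $\mu V$ with $\mu\in\Z_{(p)}^\times$, and the other is taken as the pivot. In type I the pivot is $\lambda P$ with $\lambda\in\Z_{(p)}^\times$. In type II it is $\lambda P^*$ with $\lambda\in\Q^\times$ and $\ord\lambda\ge-r$.

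For type I we have $m=M$ and $\kappa=0$, and (\ref{ident}) shows that the next state is of type II with $\ord\lambda=r$. For type II we have $m=M+\kappa$ and $\kappa=r+\ord\lambda$, and the next state is of type I. In both cases the multiples of $P,P^*,V$ which arise lie in $p\Z_p$, so $R_1$ adds no constant term.

Applying $T_1$ to $\al^{(n)}$ gives a unit multiple of $V$ and the element
\[
-\frac{\epsilon p^\kappa(b_n+b_n^*t)}{\lambda_nf(t)}P^* .
\]
The order of this coefficient is bounded below, so the state is of type II when $n$ is large. From the next step on, the types alternate, and so does the position of the pivot. The coefficients change by
\[
(\lambda,\mu)\longmapsto(k_1\mu/\lambda,\ k_2/\lambda),
\]
where $k_1,k_2\in\Q^\times$ depend only on the type. The endomorphism $\sigma(\lambda,\mu)=(\mu/\lambda,1/\lambda)$ of the group $(\Q^\times)^2$ satisfies $\sigma^2+\sigma+1=0$. Two steps form an affine map with linear part $\sigma^2$. As $\sigma^4+\sigma^2+1=0$, the cube of this map is the identity.
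\end{proof}

\subsection{Lowering the size}
The size decreases only at steps with $\kappa>0$, so we must reach a state whose coordinates have different orders. We do this by varying the length of a run of $T_1$, which supplies a continuous $p$-adic parameter.

\begin{prop}\label{lower}
Assume {\rm(ii)}. A reduced state of size $H\ge1$ leads to a reduced state of size less than $H$.
\end{prop}
\begin{proof}
Let $\Omega\subset E^2$ be the closure of the set of states to which the given state leads. It is stable under $T_1$ and $T_2$ wherever their continuous extensions are defined. It suffices to find a pair of invertible elements in $\Omega$ which, up to exchanging the indices, satisfies one of the following:
\begin{enumerate}
\item[(a)] $\|\theta\|\le1$, the size is $H$, and $|x_1|<|x_2|$;
\item[(b)] $x_1=0$ and $x_2\ne0$.
\end{enumerate}
Indeed, in case (a) all nearby states have size $H$ and $\kappa>0$. In case (b), along states tending to the pair, $\theta$ is bounded and $\kappa\to\infty$. In either case (\ref{step}) shows that $T_1$ gives a reduced state of smaller size.

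\medskip
\emph{First, we construct a line in $\Omega$.} Assume $\|\theta\|\le1$, and apply $T_1$ repeatedly. We may suppose that $\kappa=0$ at every step. Let $c_n$ be the constant term of $\alpha_2^{(n)}$. By Lemma \ref{run} and (\ref{L}), for large $n$ we have $|c_n|=|L(\nu_2^{(n)})|=H$. Write $H=p^h$ with an integer $h\ge0$. By (\ref{step}) and Lemma \ref{run},
\[
\nu_2^{(n+1)}=-u_{n+1}\bigl(\nu_2^{(n)}-q_n\nu_1^{(n)}\bigr)+o(1).
\]
The value of $L$ at the bracket is $\alpha_2^{(n)}-c_n-q_n\alpha_1^{(n)}=-c_n$. Hence
\begin{equation}\label{cn}
\alpha_2^{(n+1)}-c_{n+1}=L(\nu_2^{(n+1)})=u_{n+1}c_n+o(1).
\end{equation}
Since $\kappa=0$, we have $\ord\alpha_2^{(n+1)}\ge M$. So there is an even $n_0$ such that
\begin{equation}\label{cong}
c_{n+2}\equiv Uc_n\bmod p^M\Z_p\qquad(n\ge n_0-1).
\end{equation}
By (ii), every element of $1+p\Z_p$ is a limit of powers $U^i$ with $i\to\infty$. If $U^i\in1+p^{h+1}\Z_p$, then $c_{n+2i}\equiv c_n\bmod p\Z_p$, and so $c_{n+2i}=c_n$ because both lie in $C_1$. Taking $\ord(U^i-1)=h+1$, we see that (\ref{cong}) forces $M=1$.

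Put $d_n:=\theta_n'-\theta_n''$. Then $d_{n+2}=u_nu_{n+1}d_n$. As $u_nu_{n+1}\to U$, the ultrametric inequality shows that $u_{2i}$ and $d_{2i}/U^i$ converge. In particular $\nu_1^{(2i)}$ tends to a scalar $\zeta\in\Z_p^\times$.

Given $v\in1+p^{h+1}\Z_p$, let $n=n_0+2i\to\infty$ with $U^i\to v$. Then $c_{n-1}=c_{n_0-1}$ eventually, so by (\ref{cn}) the values $L(\nu_2^{(n)})$ have a limit which does not depend on $v$. Also $\nu_2'-\nu_2''\to dv$, where $d$ does not depend on $v$ and $|\Gamma d|=H$. The linear map $\nu\mapsto(L(\nu),\nu'-\nu'')$ is injective, and $\ker L=\Q_p\omega$. Therefore
\[
\nu_2^{(n)}\to\nu_0+t\omega,\qquad t=\frac{d(v-1)}{\omega'-\omega''},
\]
where $\nu_0$ is the limit for $v=1$. By (\ref{L}), $|t|=p^{h+1}|v-1|$, so $t$ runs over $\Z_p$. We have shown that
\[
(\zeta,\ \nu_0+t\omega)\in\Omega\qquad\text{for all }t\in\Z_p .
\]
These pairs have $\|\theta\|\le1$ and size $H$. The numbers $y:=X(\zeta)=\ell\zeta$ and $x:=X(\nu_0+t\omega)$ do not depend on $t$, and $\ord y=1$.

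Each of the two components of $\nu_0+t\omega$ is a non-unit for at most one residue of $t$ modulo $p$. As $p\ge3$, some $t$ makes both units. If $\ord x>1$, this pair satisfies (a) with the indices exchanged. So we may assume $\ord x=1$.

\medskip
\emph{Next, we apply $T_2$ to the line.} Put $b=b(t):=x+\nu_0+t\omega$. Then $\|b\|\le1$ and $b'\ne b''$, and $L_0:=L(b)$ is a constant of absolute value $H$. Whenever $b$ is invertible, $\Omega$ contains the pair
\[
\mu_1(t):=\epsilon\Bigl(\frac{y+\zeta}{b}-\frac yx\Bigr),\qquad
\mu_2(t):=\epsilon p\Bigl(\frac1b-\frac1x\Bigr).
\]
By (\ref{L}),
\[
\psi(t):=L(1/b)=\frac{\ell(b'+b'')-L_0}{b'b''},
\]
and for some constants $e_1,e_2$ we have
\begin{equation}\label{mu}
L(\mu_1)=\epsilon(y+\zeta)\psi+e_1,\qquad L(\mu_2)=\epsilon p\psi+e_2 .
\end{equation}
Here $y+\zeta$ is a unit, and $X(\mu_1)=0$ if and only if $-L(\mu_1)\in C_1$.

Suppose that $z',z''\in\Q_p$. Then $b'$ vanishes at a point of $\Z_p$, which is a simple pole of $\psi$. Hence $L(\mu_1)$ takes on $\Z_p$ every value in $\Q_p$ of sufficiently large absolute value. For each large $k$, it therefore takes the two values $-p^{-k}$ and $-p^{-k}-1$. At both of the corresponding points $X(\mu_1)=0$. By (\ref{mu}), the values of $L(\mu_2)$ at these points differ by an element of order $1$, so $X(\mu_2)\ne0$ at one of them. The elements $\mu_1,\mu_2$ are invertible for all but finitely many $t$. Thus (b) holds for some $t$.

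Finally, suppose that $E$ is a field. Then $b,\mu_1,\mu_2$ are not scalars, and so are invertible. The polynomial $b'b''\in\Z_p[t]$ is quadratic with unit leading coefficient. Since $p$ is odd, its derivative is a unit at some $t_1\in\Z_p$. It has no zero in $\Z_p$, so by Hensel's lemma its value at $t_1$ is a unit as well. Consequently $\psi/L_0$ is a power series in $t-t_1$ over $\Z_p$ with unit linear coefficient, and $\psi$ maps $t_1+p\Z_p$ bijectively onto $\psi(t_1)+pL_0\Z_p$. As $|L_0|\ge1$, the values of $-L(\mu_1)$ cover a coset of $p\Z_p$, and this coset meets $C_1$. Hence $X(\mu_1(t_0))=0$ for some $t_0\in t_1+p\Z_p$.

If $X(\mu_2(t_0))\ne0$, then (b) holds. Otherwise take $t\ne t_0$ close to $t_0$. By (\ref{mu}), $|X(\mu_2(t))|=|X(\mu_1(t))|/p\ne0$. Both components of $b(t)$, and hence of $\nu_0+t\omega$, are units. So (\ref{step}), applied to $T_2$, shows that $\|\mu_1/\mu_2\|\le1$ and that the size is $H$. Thus (a) holds with the indices exchanged.
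\end{proof}

\begin{proof}[Proof of Theorem \ref{cubic}]
By Lemma \ref{reduce}, every independent pair leads to a reduced state. Under (i), its size is at most $|\Gamma|<1$. Under (ii), we apply Proposition \ref{lower} repeatedly. Sizes of states are integral powers of $p^{1/2}$, so we again reach a size less than $1$. By Proposition \ref{six}, every independent pair is therefore the start of a path of steps $T_1,T_2$ in which some pair occurs twice.

It remains to combine these paths into one rule. Enumerate the independent pairs. Suppose that $\phi$ has been defined on a finite set $F$ which is stable under $\al\mapsto T_{\phi(\al)}(\al)$; initially $F$ is empty. Take the first pair outside $F$, and follow its path until it enters $F$ or repeats a pair. On the new pairs met before that moment, define $\phi$ as the pivot used by the path. The enlarged set is again finite and stable. In this way $\phi$ becomes defined on all independent pairs, and each of them has a finite orbit. We put $\phi=1$ elsewhere.
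\end{proof}

\section{Remaining Problems}
Theorem \ref{main} provides a $c$-map with property (L) in every degree, but it does not decide Conjecture~1 of \cite{STY}. By Proposition \ref{phi3}, the length of a $\Phi_3$ expansion is not locally bounded as a function of the $p$-adic coefficients of $f$, even when the coefficients of the input are fixed. An argument which is uniform in $f$, as ours is, therefore cannot prove that conjecture in degree four.

Theorem \ref{cubic} leaves Conjecture~2 of \cite{STY} open only when $\ord\Delta\ge2\ord z$ and, in addition, $p=2$ or $U^{p-1}\equiv1\bmod p^2$. Lemma \ref{reduce} and Proposition \ref{six} hold in these cases too, so only Proposition \ref{lower} would have to be extended.

\end{document}
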